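\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{The critical imbalance in distributed voting with two choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-sample voting, each vertex repeatedly queries two random neighbours and takes
their opinion if they agree. Cooper, Els\"asser and Radzik proved that on a random
$d$-regular graph the majority wins in $O(\log n)$ steps if the initial imbalance
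$\nu_0$ is at least $K\sqrt{1/d+d/n}$. Later work lowered this to
$K\max\{1/d,\sqrt{\log n/n}\}$.

We find the limit law of the vote for all degrees above an absolute constant. If the
opinions are placed independently of the graph, then the majority wins with probability
$\Phi(\nu_0\sqrt n/\sigma_d)+o(1)$. Thus, even for constant $d$, it wins with high
probability if and only if $\nu_0\sqrt n\to\infty$. One opinion gains three quarters of
the vertices after $\log_{\kappa_d}(1/(\nu_0+n^{-1/2}))$ steps, up to an error bounded
in probability, and no placement takes longer than $\frac12\log_{\kappa_d}n$ steps, up
to such an error. For fixed $d$ the constants $\sigma_d$ and $\kappa_d$ are given by the
process on the $d$-regular tree. The results extend to every regular graph whose second
eigenvalue is below an absolute constant. If an adversary places the opinions on a
random regular graph, we show that the critical imbalance has order $1/d+1/\sqrt n$.
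\end{abstract}

\section{Introduction}

In distributed voting the vertices of a graph try to agree on an opinion by consulting
a few neighbours at a time. One asks which opinion wins, and how long this takes.
Suppose that there are two opinions, held by sets $A$ and $B$ in a regular graph with
$n$ vertices, and let $\nu_0=(|A|-|B|)/n$. If each vertex copies a single random
neighbour, then $A$ wins with probability only $|A|/n$ on a connected non-bipartite
graph~\cite{HP}.

In \emph{two-sample voting}, also called 2-Choices or best-of-two, all vertices
simultaneously sample two neighbours, uniformly and with replacement. A vertex changes
its opinion exactly when both samples disagree with it. Let $\lambda$ be the largest
absolute value of a non-trivial eigenvalue of the transition matrix $P$ of the graph.
Cooper, Els\"asser and Radzik~\cite{CER} proved that with high probability (w.h.p.) the
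majority wins in $O(\log n)$ steps, provided $\nu_0\ge K\sqrt{1/d+d/n}$ on a random
$d$-regular graph, or $\nu_0\ge K\lambda$ on any regular graph. The results closest to
ours fall into three groups.

\begin{itemize}
\item \emph{Large imbalance.} Cooper, Els\"asser, Radzik, Rivera and
Shiraga~\cite{CERRS} replaced $\lambda$ by $\lambda^2$. For
$\nu_0\ge K\max\{\lambda^2,\sqrt{\log n/n}\}$, Shimizu and Shiraga~\cite{SS} bounded the
time by $O(\log(1/\nu_0)+\log\log n+\log n/\log(1/\lambda))$. At constant degree these
results need a lead linear in $n$.
\item \emph{Arbitrary imbalance.} Voting completes in $O(\log n)$ steps from any start
on the complete graph~\cite{DGMSS}, and more generally when
$\lambda=O(n^{-1/4})$~\cite{SS}. For random regular graphs this means
$d=\Omega(\sqrt n)$.
\item \emph{Limit laws.} On the complete graph, Becker and Panagiotou~\cite{BP} found
the limiting distributions of the winner and of the completion time for a class of rules
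which includes $k$-majority. There the imbalance is itself a Markov chain.
\end{itemize}

On a sparse graph, the arrangement of the opinions can shift the imbalance by order
$1/d$ in one step. For constant $d$ this is far larger than the random fluctuations,
which have order $n^{-1/2}$, so the usual one-step estimates cannot see a small lead.
The results of~\cite{GSS,LS} on Ising dynamics on random regular graphs likewise start
from a linear lead. We show that the process forgets the arrangement at an exponential
rate. As a result, a single asymptotically normal variable determines both the winner
and the time at which the vote is decided.

\section{Results for two-sample voting}

Let $\nu_t$ be the imbalance after $t$ steps, let $T$ be the completion time, and let
\[ \tau=\min\{t:|\nu_t|\ge 1/2\}. \]
W.h.p.\ the opinion leading at time $\tau$ wins, and $O(1)$ further steps reduce the
minority below any fixed fraction (Lemma~\ref{end}). We write $\Phi$ for the standard
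normal distribution function and $O_P(1)$ for a term bounded in probability.

\begin{theorem}\label{T1}
There is an absolute constant $d_0$ such that for every fixed $d\ge d_0$ there are
constants $\kappa_d>1$ and $\sigma_d>0$ with the following property. Let $G$ be a random
$d$-regular graph, and let the opinions be placed independently of $G$, with imbalance
$0\le\nu_0\le1/2$. Then
\[
 \Pr(A\text{ wins})=\Phi\Big(\frac{\nu_0\sqrt n}{\sigma_d}\Big)+o(1),\qquad
 \tau=\log_{\kappa_d}\frac1{\nu_0+n^{-1/2}}+O_P(1),
\]
and w.h.p.\ $T-\tau=(1+O(1/\log d))\log_dn$.

If instead $d\to\infty$, $d\le n-1$, then the displayed formulas hold with $\sqrt{3/5}$
in place of $\sigma_d$ and a number $\kappa(G)=3/2+o(1)$ in place of $\kappa_d$. In this
case w.h.p.\ $T-\tau=\Theta(\log_dn+\log\log n)$.
\end{theorem}

To describe the constants, run the process on the $d$-regular tree with root $o$, from
independent opinions $X_0(v)=\pm1$ of mean $q$. With
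$\hat\chi_t=\frac{d}{dq}\E_qX_t(o)|_{q=0}$,
\begin{equation}\label{tree}
 \kappa_d=\lim_{t\to\infty}\frac{\hat\chi_{t+1}}{\hat\chi_t},\qquad
 1+\sigma_d^2=\lim_{t\to\infty}\hat\chi_t^{-2}\sum_v\E_0X_t(o)X_t(v).
\end{equation}
We derive Theorem~\ref{T1} from a result for expanders, which needs no assumption on
short cycles.

\begin{theorem}\label{T2}
There is an absolute constant $\lambda_0>0$ such that every regular graph $G$ with
$\lambda\le\lambda_0$ has numbers $\kappa=\kappa(G)\in[1.49,1.51]$ and
$\sigma=\sigma(G)=\Theta(1)$ with the following property. For a uniformly random
placement with imbalance $\nu_0\ge0$,
\[
 \Pr(A\text{ wins})=\Phi(\nu_0\sqrt n/\sigma)+o(1),\qquad
 \tau=\log_\kappa\frac1{\nu_0+n^{-1/2}}+O_P(1).
\]
If $\lambda\to0$, then $\kappa\to3/2$ and $\sigma^2\to3/5$.
\end{theorem}

The next two theorems concern placements chosen with knowledge of the graph. The first
says that a random tie maximises $\tau$, up to $O_P(1)$.

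\begin{theorem}\label{T3}
Let $G$ be regular with $\lambda\le\lambda_0$. For every placement $x$ there is a number
$t(x)\le\frac12\log_\kappa n$ such that $\tau=t(x)+O_P(1)$. W.h.p.\
$T-\tau=O(\log\log n+\log n/\log(1/\lambda))$.
\end{theorem}

\begin{theorem}\label{T4}
There is an absolute constant $c_0>0$ such that every $d$-regular graph with
$\lambda\le\lambda_0$ and $d=o(\sqrt n)$ has a placement with $\nu_0\ge c_0/d$ from which
the minority wins w.h.p.
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $K$ such that the following holds w.h.p.\ for a random
$d$-regular graph, $d_0\le d\le n-1$. If $\nu_0\ge K/d$ and $\nu_0\sqrt n\to\infty$, then
the majority wins w.h.p.\ from every placement. If $\nu_0\le c_0/d$ or
$\nu_0=O(n^{-1/2})$, then from some placement it loses with probability bounded away
from zero.
\end{corollary}

The first half of the corollary is essentially known~\cite{CERRS,SS}, and holds even if
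the opinions are rearranged before each step. So the corollary gives the optimal order
of imbalance in the adversarial model of~\cite{CER}. In Theorems~\ref{T1}--\ref{T4}
nobody interferes once voting has begun.

Two questions remain open. Our $d_0$ is large, and we prove nothing for $3\le d<d_0$.
(The main theorem of~\cite{CER} is also vacuous for small $d$.) Also, we determine
$\tau$ up to $O_P(1)$, but the final part $T-\tau$ only to the accuracy stated.

\section{Background and outline of the proof}

Logarithms are natural, and $k=\lfloor(\log n)/100\rfloor$. The analysis has three
phases, where $\eta'$ is a small constant.

\smallskip\noindent
\textbf{Phase I:} $t\le k$. The arrangement is forgotten, and $\nu_k$ is asymptotically
normal.\\
\textbf{Phase II:} $t\ge k$ and $|\nu_t|\le\eta'$. The imbalance is amplified at rate
$\kappa$.\\
\textbf{Phase III:} $|\nu_t|>\eta'$. The minority dies out.
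\smallskip

The main work is in Phase I. We follow backwards in time the influence of each vertex on
a statistic of the configuration. The average influence grows by a factor close to $3/2$
per step, while deviations from the average contract. We bound the fluctuations of the
influences by second derivatives, an idea familiar from second-order Poincar\'e
inequalities~\cite{Cha}, and separate the two rates by the cone argument of hyperbolic
dynamics~\cite{KH}. Phase II applies these estimates to a sliding window of $k$ steps.
Phase III is a standard drift argument.

The letters $C,c$ denote positive absolute constants which may change from line to line.
They do not depend on $\lambda_0$, which is chosen last. We assume that $n$ is large.
Asymptotic statements hold along every sequence of graphs and starts, so we may pass to
subsequences in proving them.

For $g\in\mathbb R^V$ let $\av g=\frac1n\sum_vg(v)$, $\|g\|=\av{g^2}^{1/2}$,
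$|g|_2=\sqrt n\|g\|$ and $g^\perp=g-\av g\one$. Products of vectors and inequalities are
entrywise. We have $\|Pg^\perp\|\le\lambda\|g^\perp\|$. The Rayleigh quotient of
$\one_u-\one_v$, for an edge $uv$, shows that $\lambda\ge1/d$.

A configuration is a vector $x\in\{\pm1\}^V$, with $+1$ standing for $A$. Put
$\nu(x)=\av x$, $M=n\nu$ and $y=Px$. For $z\in[-1,1]^V$ let $\pi_z$ be the product
distribution with mean $z$. We identify a function $f$ of configurations with its
multilinear extension, so that $f(z)$ is its mean under $\pi_z$. The process $(X_t)$ has
\emph{start} $z$ if $X_0\sim\pi_z$. This includes deterministic placements. Write
$M_t=M(X_t)$, $\mu_t(z)=\E_z\nu_t$ and $Qf(x)=\E_xf(X_1)$.

Given $X_t=x$, the next configuration has distribution $\pi_{F(x)}$, where
$F_v(x)=y_v+\frac12x_v(1-y_v^2)$. In multilinear form, summing over ordered pairs,
\begin{equation}\label{F}
 F_v(x)=y_v+\frac{x_v}2\Big(1-\frac1d-\frac1{d^2}\sum_{a,b\sim v,\ a\ne b}x_ax_b\Big).
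\end{equation}
Let $J_{uv}=\partial_uF_v$. At a configuration $x$,
\begin{equation}\label{J}
 J_{uu}=(1-y_u^2)/2,\qquad J_{uv}=P_{uv}(1-x_vy_v+x_ux_v/d)\quad(u\ne v).
\end{equation}
Multilinear functions take their extreme values at configurations. So on the whole cube,
for any vector $a\ge0$,
\[
 0\le J\le L:=\tfrac12I+2P,\qquad \sum_v\max|\partial_u\partial_wF_v|\,a(v)\le H(a)_{uw},
\]
where $H(a)=P\diag(a)P+\diag(a)P+P\diag(a)$.

Let $\xi,\xi'$ be independent and uniform on $[-1,1]$. Obtain $x'$ from $x$ by setting
$x_u=\xi$, and $x''$ by also setting $x_w=\xi'$, where $w\ne u$. Since $Qf(x)=f(F(x))$ at
configurations, the fundamental theorem of calculus gives
\begin{align}
 \partial_uQf(x)&=\E_\xi\sum_vJ_{uv}(x)\,(\partial_vf)(F(x')),\label{ch1}\\
 \partial_u\partial_wQf(x)&=\E_{\xi,\xi'}\Big[\sum_{v,v'}J_{uv}J_{wv'}\,
 (\partial_v\partial_{v'}f)\circ F+\sum_v\partial_u\partial_wF_v\,
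 (\partial_vf)\circ F\Big](x'').\label{ch2}
\end{align}
Define $N_j(f)=\max_{u_1}\sum_{u_2,\dots,u_j}\max|\partial_{u_1}\cdots\partial_{u_j}f|$
and $N=N_1+N_2$.

\begin{lemma}\label{crude}
(a) $N_1(Qf)\le2.5N_1(f)$, $N(Qf)\le7N(f)$ and $(N+N_3)(Qf)\le C(N+N_3)(f)$.

(b) $\Var_zf(X_t)\le\sum_{s=0}^t\sum_u\E_z(\partial_uQ^{t-s}f(X_s))^2\le2n7^tN_1(f)^2$.
In particular, for $t\le k+1$ the standard deviation of $\nu_t$ is at most $n^{-0.48}$.

(c) $Q$ preserves odd functions and increasing functions, and
$N_1(Q^tf)\le N_1(f)N_1(Q^tM)$.
\end{lemma}

\begin{proof}
(a) The symmetric matrices $L$ and $H(\one)$ have row sums $2.5$ and $3$. So \eqref{ch1}
gives the first bound, and \eqref{ch2} gives $N_2(Qf)\le6.25N_2(f)+3N_1(f)$. For $N_3$,
differentiate once more. For $j\le3$, the array
$\max|\partial_{u_1}\cdots\partial_{u_j}F_v|$ has sum at most $3$ when any one of its
indices is fixed, which gives the bound.

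(b) Apply the Efron--Stein inequality
$\Var_{\pi_z}g\le\sum_u\E_{\pi_z}(\partial_ug)^2$ to each increment of the martingale
$Q^{t-s}f(X_s)$.

(c) For fixed samples the update is odd and increasing. Apply this to the increasing
functions $N_1(f)M\pm f$.
\end{proof}

The first estimate below is the one-step bound of~\cite{CERRS}, in the form we need.

\begin{lemma}\label{drift}
Let $\lambda\le1/8$. At any configuration $|Q\nu|\le2|\nu|+\lambda^2$, and if
$\nu\ge4\lambda^2$ then $Q\nu\ge\nu+\nu(1-\nu^2)/4$.

Let $\eta\le1/200$ be a constant, $\lambda\le\eta$, $t\le k$ and $|\mu_t(z)|\le\eta$.
Then $|\mu_s(z)|\le\eta$ and $\E_z\|PX_s\|^2\le4\eta^2$ for all $s\le t$.
\end{lemma}

\begin{proof}
We have $Q\nu=\frac32\nu-\frac12\av{xy^2}$ and $\|y\|^2\le\nu^2+\lambda^2$. Writing
$y=\nu\one+Px^\perp$ gives $\av{xy^2}\le\nu^3+(2\lambda|\nu|+\lambda^2)(1-\nu^2)$. The
first part follows. If $\mu_s>\eta$, then $\nu_s\ge\eta-o(1)$ w.h.p.\ by
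Lemma~\ref{crude}(b), so $\mu_{s+1}\ge1.2\eta-o(1)>\eta$. The same holds with signs
reversed. Finally $\E_z\|PX_s\|^2\le\mu_s^2+\lambda^2+o(1)$.
\end{proof}

\section{Phase I of the analysis: $t\le k$}

\subsection{The main lemma and its application to fluctuations}

Fix a start $z$ and a time $t\le k$. For a function $f$ and $0\le s\le t$, put
$f_s=Q^{t-s}f$ and
\[
 \alpha_s(u)=\E_z\partial_uf_s(X_s),\qquad p_s=\av{\alpha_s},\qquad
 D_s^2=\frac1n\sum_u\E_z(\partial_uf_s(X_s))^2 .
\]
Thus $|p_s|\le\|\alpha_s\|\le D_s$ and $\Var_zf(X_t)\le n\sum_sD_s^2$. A superscript
shows the function when necessary. Note that $np_0^f$ is the derivative of $\E_zf(X_t)$
as $z$ moves in the direction $\one$. Define
\[
 \chi_t(z)=p_0^M,\qquad \gamma_f(z)=p_0^f/\chi_t(z),\qquad
 \kappa_t(z)=\gamma_{QM}(z)=\chi_{t+1}(z)/\chi_t(z).
\]

\begin{lemma}\label{main}
Let $0<\e\le1/100$ be a constant, $\eta=10^{-6}\e^4$, $\lambda\le\eta$ and $t\le k$. Put
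$\Lambda=n^{3/\log(1/\lambda)}\log^2n$. Then

(a) $N_1(Q^tM)\le\Lambda(3/2+\e)^t$.

\noindent If also $|\mu_t(z)|\le\eta$, then the following hold.

(b) For $f=M$ we have $p_t=1$, $1.4\le p_s/p_{s+1}\le1.6$, $\|\alpha_s^\perp\|\le p_s/2$
and $D_s\le2p_s$.

(c) For every $f$ we have $|\gamma_f(z)|\le CN(f)$, and $g=f-\gamma_f(z)M$ satisfies
$D_s^g\le(C/\e)N(f)\,0.6^{t-s}$.

(d) We have $|\kappa_t(z)-3/2|\le\e$, and $g=QM-\kappa_t(z)M$ satisfies
$D_s^g\le2\e\,0.6^{t-s}$. If $z$ is a configuration, then
$|\partial_uQ^tg(z)|\le\Lambda\,0.6^t$ for all $u$.
\end{lemma}

The proof is in Section~\ref{mainproof}. Unless stated otherwise we take $\e=1/100$,
which fixes $\eta$. We call $z$ \emph{balanced at time $t$} if $|\mu_t(z)|\le\eta$. By
Lemma~\ref{drift} it is then balanced at all earlier times. We define
\[ \kappa=\kappa(G)=\kappa_k(0). \]
As $\mu_t(0)=0$, part (d) gives $|\kappa-3/2|\le\e$ for every constant $\e\le1/100$ with
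$\lambda\le10^{-6}\e^4$.

\begin{lemma}\label{clt}
If $z$ is balanced at time $k$, then
\[ cn\chi_k(z)^2\le\E_z\Var(M_k\mid X_0)\le\Var_zM_k\le Cn\chi_k(z)^2. \]
If $Y=aM_k+bM_0$ with $a,b=O(1)$ and $\Var_zY=\Omega(n)$, then
$(Y-\E_z Y)/\sqrt{\Var_z Y}$ converges in distribution to a standard normal variable.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{main}(b). For the lower bound take $f=M$,
$g(u)=\E[\partial_uf_1(X_1)\mid X_0]$ and $\omega=1-F(X_0)^2$. Projecting $f_1(X_1)$ on
the conditionally independent coordinates of $X_1$ gives
$\Var(M_k\mid X_0)\ge n\av{\omega g^2}$. Also $|\omega-3/4|\le3|PX_0|$. By
Cauchy--Schwarz and Lemma~\ref{drift},
\[
 (\E\av{\omega g^2})^{1/2}\ge\E\av{\omega g}\ge\tfrac34p_1-6\eta D_1
 \ge p_1/2\ge\chi_k(z)/4.
\]

For the last claim, order the vertices and reveal the variables $X_s(u)$ one at a time,
for $s=0,\dots,k$. Let $g_s=aQ^{k-s}M$, with $bM$ added when $s=0$, so that
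$N(g_s)=O(n^{0.02})$. Let $z_0=z$ and $z_s=F(X_{s-1})$. The Doob martingale of $Y$ has
increments $(X_s(u)-z_s(u))G_{s,u}$. Here $G_{s,u}$ is $\partial_ug_s$ evaluated with the
coordinates of $X_s$ before $u$ and those of $z_s$ after $u$. These increments are
$O(n^{0.02})$.

The conditional variances in step $s$ sum to $V_s=\sum_u(1-z_s(u)^2)G_{s,u}^2$. Changing
one coordinate of $X_{s-1}$ or $X_s$ changes $V_s$ by $O(N(g_s)^2)$. Conditioning on
$X_{s-1}$ and using Lemma~\ref{crude}(b), we get
$\Var V_s=O(n7^kn^{0.08})=O(n^{1.1})$. Hence $\sum_sV_s/\Var Y\to1$ in probability.
Together with increments uniformly $o(\sqrt{\Var Y})$, this implies asymptotic normality
by the martingale central limit theorem~\cite[Corollary 3.1]{HH}.
\end{proof}

\subsection{Application to the growth rate}

We first show that a start is remembered only through the mean imbalance it produces.

\begin{lemma}\label{forget}
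Let $z$ be balanced at time $t\le k$. For each $f$ there is a start $z'$ with
$|\mu_t(z')|\le|\mu_t(z)|$ such that
\begin{equation}\label{fg1}
 \E_zf(X_t)=\E_0f(X_t)+n\gamma_f(z')\mu_t(z)+O(nN(f)\,0.6^t).
\end{equation}
For every start $z$, balanced or not,
\begin{equation}\label{fg2}
 |\E_zf(X_t)-\E_0f(X_t)|\le CnN(f)\,(0.6^t+|\mu_t(z)|).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ consider the equation $\mu_t(\theta z+q\one)=\mu_t(z)$, with
$|q|\le1-\theta$. It has a solution, because $\mu_t$ is increasing and
$\theta z-(1-\theta)\one\le z\le\theta z+(1-\theta)\one$. At a solution the derivative in
$q$ is $\chi_t\ge1$, so the solution $q(\theta)$ is unique. Put
$z_\theta=\theta z+q(\theta)\one$. If $q(\theta')>q(\theta)+|\theta'-\theta|$, then
$z_{\theta'}$ strictly exceeds $z_\theta$ in every coordinate, which would give
$\mu_t(z_{\theta'})>\mu_t(z_\theta)$. So $q$ is $1$-Lipschitz.

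For almost every $\theta$ we therefore have $\|\dot z_\theta\|\le2$ and
$\av{\dot z_\theta\,\alpha_0^M}=0$, where $\alpha_0$ is computed at $z_\theta$. With
$g=f-\gamma_f(z_\theta)M$, Lemma~\ref{main}(c) gives
\[
 \frac d{d\theta}\E_{z_\theta}f(X_t)=n\av{\dot z_\theta\,\alpha_0^f}
 =n\av{\dot z_\theta\,\alpha_0^g}=O(nN(f)\,0.6^t).
\]
So we may replace $z=z_1$ by $z_0=q(0)\one$. The Cauchy mean value theorem on the segment
from $0$ to $q(0)\one$ now gives \eqref{fg1}. For balanced $z$, \eqref{fg2} follows.
Otherwise it holds because $\max f-\min f\le2nN(f)$.
\end{proof}

\begin{lemma}\label{rate}
There is an absolute constant $0<c_1\le1$ such that, if $z$ is balanced at time
$t\le k$, then
\[ |\kappa_t(z)-\kappa|\le C(0.6^t+|\mu_t(z)|)^{c_1},\qquad \chi_t(z)=\Theta(\kappa^t). \]
For every start $z$,
\begin{equation}\label{close}
 |\mu_{k+1}(z)-\kappa\mu_k(z)|\le C(|\mu_k(z)|^{1+c_1}+0.6^k).
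\end{equation}
\end{lemma}

\begin{proof}
For $s\le t$, equation \eqref{fg1} with $f=QM$ reads
\begin{equation}\label{mu}
 \mu_{s+1}(z)=\kappa_s(z')\mu_s(z)+O(0.6^s),\qquad |\mu_s(z')|\le|\mu_s(z)|.
\end{equation}
As $\kappa_s(z')\ge1.4$, backward induction gives
\begin{equation}\label{back}
 |\mu_s(z)|\le1.4^{s-t}|\mu_t(z)|+C\,0.6^s.
\end{equation}
Let $\Gamma_j=\sum_u\partial_uQ^jM$. Fix $0\le j\le t$, and put $s=t-j$ and
$f=\Gamma_{j+1}-\kappa\Gamma_j$. By Lemma~\ref{crude}(a), $N(f)\le C^{j+1}$. Parts (b)
and (d) of Lemma~\ref{main} give
\[
 \E_z\Gamma_j(X_s)\ge n,\qquad
 |\E_z(\Gamma_{j+1}-\kappa_t(z)\Gamma_j)(X_s)|\le n\,0.6^j .
\]
Hence $|\kappa_t(z)-\kappa|\le0.6^j+|\E_zf(X_s)|/n$. The second inequality, for the start
$0$ and time $k$, says that $|\E_0f(X_{k-j})|\le n\,0.6^j$.

Now apply \eqref{fg2} at time $s$ twice: to the start $z$, and to the configuration
$X_{k-t}$ of the process with start $0$. In the second case
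$\E_0|\mu_s(X_{k-t})|\le\E_0|\nu_{k-j}|\le n^{-0.48}\le0.6^s$. Therefore
\[ |\E_zf(X_s)-\E_0f(X_{k-j})|\le CnN(f)(0.6^s+|\mu_s(z)|). \]
With $\rho=0.6^t+|\mu_t(z)|$ and \eqref{back}, we obtain
$|\kappa_t(z)-\kappa|\le2\cdot0.6^j+C_1^{j+1}\rho$ for an absolute constant $C_1\ge2$. If
$\rho<1$, take $j=\lfloor\log(1/\rho)/(2\log C_1)\rfloor$, which is at most $t$. This
proves the first claim, which is trivial for $\rho\ge1$.

By \eqref{back}, $\sum_{s<t}|\kappa_s(z)-\kappa|\le C$, so
$\chi_t(z)=\prod_{s<t}\kappa_s(z)=\Theta(\kappa^t)$. Finally, \eqref{close} follows from
\eqref{mu} if $z$ is balanced at time $k$, and is trivial otherwise.
\end{proof}

\subsection{Proof of Lemma~\ref{main}}\label{mainproof}

In \eqref{ch1} and \eqref{ch2}, the derivatives of $f$ are averaged over a slightly
altered step of the process. We keep track of such alterations as follows.

\paragraph{Pinned processes.}
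A \emph{pin} $(u,r,\xi)$, where $\xi\in[-1,1]$, is an instruction to use $\xi$ in place
of $X_r(u)$ in the argument of $F$ when generating $X_{r+1}$. Let $S$ be a set of pins
with distinct positions $(u,r)$. Write $\E^S$ and $\|\cdot\|_S$ for the expectation and
the $L^2$ norm in the resulting process with start $z$.

Let $\cS_s$ consist of the sets of pins at times $r<s$ which have at most $2(s-r)$ pins
at each time $r$. Define $\cS_s^+$ in the same way with $2(s-r)+1$. The estimates below
close up for the following reason:
\begin{equation}\label{pins}
 \text{adding at most two pins at time $s$ to a member of $\cS_s^+$ gives a member of
 $\cS_{s+1}$.}
\end{equation}

\begin{lemma}\label{pin}
Suppose that $\|\partial_w\varphi(X_s)\|_{S'}\le g(w)$ for all $w$ and all
$S'\in\cS_s^+$. Then for $S\in\cS_s$,
\[ \|\varphi(X_s)-\E_z\varphi(X_s)\|_S\le\sum_{i=0}^s(4i+1)|L^ig|_2 . \]
\end{lemma}

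\begin{proof}
For $S\in\cS_s$ let $\varphi_r(x)$ be the mean of $\varphi(X_s)$ when the process with
pins $S$ is run from $X_r=x$. We claim that if $S'$ is obtained from $S$ by adding at
most one pin at each time before $r$, then
\begin{equation}\label{path}
 \|\partial_u\varphi_r(X_r)\|_{S'}\le(L^{s-r}g)(u).
\end{equation}
For $r=s$ this is the hypothesis. Let $r<s$. If $S$ has a pin at $(u,r)$, the derivative
is zero. Otherwise the computation giving \eqref{ch1}, with the Minkowski and Jensen
inequalities, bounds the left side by
$\E_\xi\sum_vL_{uv}\|\partial_v\varphi_{r+1}(X_{r+1})\|_{S'\cup\{(u,r,\xi)\}}$. The claim
follows by backward induction.

As in Lemma~\ref{crude}(b), \eqref{path} bounds the variance of $\varphi(X_s)$ under $S$
by $\sum_i|L^ig|_2^2$. Adding a pin at $(u,r)$ to $S$ changes the mean by at most
\[
 \int_{-1}^1\sum_vL_{uv}\|\partial_v\varphi_{r+1}(X_{r+1})\|_{S\cup\{(u,r,\xi)\}}\,d\xi
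 \le2(L^{s-r}g)(u)\le2|L^{s-r}g|_2 .
\]
Building $S$ up from the empty set one pin at a time gives
$|\E^S\varphi(X_s)-\E_z\varphi(X_s)|\le\sum_i4i|L^ig|_2$.
\end{proof}

\paragraph{Recurrences for the derivatives.}
Let $N(f)\le n^{0.02}$, and define
\begin{gather*}
 a_s(u)=\sup_{S\in\cS_s}\|\partial_uf_s(X_s)\|_S,\qquad
 e_s(u)=\sup_{S\in\cS_s}\|\partial_uf_s(X_s)-\alpha_s(u)\|_S,\\
 h_s(u,w)=\sup_{S\in\cS_s^+}\|\partial_u\partial_wf_s(X_s)\|_S .
\end{gather*}
Then $D_s\le\|a_s\|\le\|\alpha_s\|+\|e_s\|$. By \eqref{ch1},
\[
 \alpha_s(u)=\sum_v\E_\xi\E^{\{(u,s,\xi)\}}\big[J_{uv}(X_s)\,\partial_vf_{s+1}(X_{s+1})\big],
\]
and this pin does not affect the distribution of $X_s$. Put $\bar J_s=\E_zJ(X_s)$. Using
also \eqref{ch2} and \eqref{pins}, we have the entrywise bounds
\begin{equation}\label{entry}
 |\alpha_s-\bar J_s\alpha_{s+1}|\le Le_{s+1},\qquad a_s\le La_{s+1},\qquad
 h_s\le Lh_{s+1}L+H(a_{s+1}).
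\end{equation}

For a matrix $h$ let $[h]^2=\frac1n\sum_{u,w}h(u,w)^2$. Since
$[\diag(a)P]=\|a\|/\sqrt d$, we have $[H(a)]\le3\|a\|/\sqrt d\le3\sqrt\eta\,\|a\|$. Let
$\Pi$ be the matrix with all entries $1/n$. Then $L^i-2.5^i\Pi$ has operator norm at most
$(1/2+2\lambda)^i\le0.51^i$. The matrix $h_s$ is symmetric with row sums at most
$N(f_s)\le n^{0.04}$, so $[h_s\Pi]=[\Pi h_s]\le n^{-0.46}$. Also $2.5^k\le n^{0.01}$.

Apply Lemma~\ref{pin} to each $\varphi=\partial_uf_s$, with $g=h_s(u,\cdot)$. This and
\eqref{entry} give
\begin{align}
 \|e_s\|&\le\sum_{i=0}^s(4i+1)[h_sL^i]\le11[h_s]+n^{-0.4},\label{es}\\
 [h_s]&\le0.27[h_{s+1}]+3\sqrt\eta\,\|a_{s+1}\|+n^{-0.4}.\label{hs}
\end{align}

Next consider $\bar J_s$. By \eqref{J}, at any configuration $x$ the vector $Jg$ differs
from $\frac12(1-y^2)g+\av{(1-xy)g}\one$ by a vector of norm at most $3\lambda\|g\|$. As
$\|1-xy\|\le\|1-\nu x\|+\lambda\le1+\lambda$, the operator norm of $\bar J_s$ is at most
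$3/2+4\lambda$. So for any start, $U_s=\|\alpha_s\|+(60/\e)[h_s]$ satisfies
\begin{equation}\label{R0}
 U_s\le(3/2+\e)U_{s+1}+n^{-1/3},\qquad \|a_s\|\le U_s+n^{-0.4}.
\end{equation}

Now assume $|\mu_t(z)|\le\eta$. Then $\E_z\|PX_s\|\le2\eta$ by Lemma~\ref{drift}, and the
same expression for $Jg$ gives
\begin{equation}\label{Jbar}
 |\av{\bar J_sg}-\tfrac32\av g|\le6\eta\|g\|,\qquad
 \|(\bar J_sg)^\perp\|\le\tfrac12\|g^\perp\|+6\eta\|g\|\qquad(s\le t).
\end{equation}
Put $b_s=\|\alpha_s^\perp\|+(60/\e)[h_s]$, so that $\|a_s\|\le|p_s|+b_s+n^{-0.4}$. Note
that $2.5\cdot11[h_s]\le\e b_s/2$, that $(60/\e)3\sqrt\eta\le\e/4$ and that
$6\eta\le\e/4$. Hence \eqref{entry}, \eqref{es}, \eqref{hs} and \eqref{Jbar} give
\begin{align}
 |p_s-\tfrac32p_{s+1}|&\le\e(|p_{s+1}|+b_{s+1})+n^{-1/3},\label{R1}\\
 b_s&\le\tfrac12b_{s+1}+\e(|p_{s+1}|+b_{s+1})+n^{-1/3}.\label{R2}
\end{align}

\paragraph{Solving the recurrences.}
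For $f=M$ we have $p_t=1$ and $b_t=0$. Backward induction gives $b_s\le p_s/2$ and
$1.4\le p_s/p_{s+1}\le1.6$, which proves (b).

Suppose instead that $p_0=0$, and let $\hat b=b_t+n^{-1/4}$. By \eqref{R1} and \eqref{R2},
\[ b_s-2\e|p_s|\le0.6\,(b_{s+1}-2\e|p_{s+1}|)+2n^{-1/3}. \]
Since $0.6^k\ge n^{-0.01}$, it follows that $b_s\le2\e|p_s|+\hat b\,0.6^{t-s}$.
Substituting in \eqref{R1} gives $1.4|p_{s+1}|\le|p_s|+2\e\hat b\,0.6^{t-s-1}$. Forward
induction from $p_0=0$ now gives
\begin{equation}\label{stable}
 |p_s|\le3\e\hat b\,0.6^{t-s},\qquad \|a_s\|\le2\hat b\,0.6^{t-s}.
\end{equation}

For (c), scale so that $N(f)=1$. As $\chi_t\ge1$ we have $|\gamma_f|\le2.5^k$, so
$g=f-\gamma_fM$ has $N(g)\le n^{0.02}$. Also $p_0^g=0$, $p_t^g=p_t^f-\gamma_f$,
$|p_t^f|\le1$ and $b_t^g=b_t^f\le61/\e$. So \eqref{stable}, applied to $g$, proves (c).

For $f=QM$ we have $\alpha_t=\bar J_t\one$ and $h_t\le H(\one)$. By \eqref{Jbar},
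$|p_t-3/2|\le\e/4$ and $\hat b\le\e$. The same argument gives the first two claims
of (d).

\paragraph{Bounds at a single vertex.}
Suppose that $a_t\le C$ entrywise and $\|a_s\|\le C\rho^{t-s}$ for all $s$, where
$\rho\ge0.6$. Let $a=\max_s\rho^{s-t}a_s$, entrywise. Then $\|a\|\le C(k+1)$. By
\eqref{entry}, $a\le C+La/0.6$, which rearranges to $a\le6C+20Pa$. Iterate this
$\ell=\lceil\log n/\log(1/\lambda)\rceil$ times. Since
$P^\ell a\le(1+\sqrt n\lambda^\ell)\|a\|\le2\|a\|$, we get $\max a=O(k\,20^\ell)$, and so
$a_0\le\Lambda\rho^t$.

If $z$ is a configuration, then $a_0(u)=|\partial_uQ^tf(z)|$. Thus \eqref{R0} with $f=M$
proves (a), and \eqref{stable} proves the last claim of (d). \qed

\section{Phase II of the analysis: $t\ge k$ and $|\nu_t|\le\eta'$}

\subsection{The main lemma}

\begin{lemma}\label{amp}
There is an absolute constant $0<\eta'<1/4$ such that the following holds for all
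sufficiently small $\lambda_0$. There is an odd multilinear function $\Delta$, depending
only on $G$, with $N_1(\Delta)=o(1/n)$ and with this property. Let $z$ be balanced at
time $k$, let
\[ W=\kappa^{-k}\nu_k+\Delta(z), \]
and let $t^*$ be the first $t\ge k$ with $|\nu_t|>\eta'$. Then w.h.p.\ $\nu_{t^*}$ has the
sign of $W$, and $t^*=\log_\kappa(1/|W|)+O(1)$.
\end{lemma}

Whatever the value of $\Delta(z)$, Lemmas~\ref{clt} and~\ref{rate} show that
\begin{equation}\label{W}
 \text{$W$ is asymptotically normal, with standard deviation $\Theta(n^{-1/2})$.}
\end{equation}

\subsection{Proof of Lemma~\ref{amp}}

Put $\zeta=0.6^{k/2}$ and $\delta=c_1/4000$. Then $n^{-0.003}\le\zeta\le n^{-0.002}$ and
$\zeta^{c_1}\le n^{-8\delta}$. Take $\lambda_0$ so small that
$\Lambda\le n^{\delta/1000}$ and that Lemma~\ref{main} also applies with $\e=\delta/10$.
Split a time $t\le3\log n$ into at most $400$ blocks of length at most $k$.
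Lemmas~\ref{crude}(c) and~\ref{main}(a), with $\kappa\ge3/2-\delta/10$, give
\begin{equation}\label{lip}
 N_1(Q^tM)\le n^\delta\kappa^t\qquad(t\le3\log n).
\end{equation}

\paragraph{The error over one window.}
Let $\phi=Q^k\nu$ and $R=Q^{k+1}\nu-\kappa Q^k\nu$. Consider a configuration $x$ with
$|\phi(x)|\le4\zeta$. By Lemma~\ref{rate}, $|R(x)|\le C\zeta^{1+c_1}$ and
$|\kappa_k(x)-\kappa|\le C\zeta^{c_1}$. Write
\[ Q\nu-\kappa\nu=(Q\nu-\kappa_k(x)\nu)+(\kappa_k(x)-\kappa)\nu . \]
Bound the first term by Lemma~\ref{main}(d), and the second by \eqref{lip} and
Lemmas~\ref{clt} and~\ref{rate}. Since $\zeta^{c_1}\kappa^k\ge1$ and
$\Var(\nu_{k+1}-Q\nu(X_k))\le1/n$, we get
\begin{equation}\label{window}
 |\partial_uR(x)|\le C\zeta^{c_1}\kappa^kn^{\delta-1},\qquad
 \Var_x(\nu_{k+1}-\kappa\nu_k)\le C\zeta^{2c_1}\kappa^{2k}/n .
\end{equation}
Let $\psi$ be the $1$-Lipschitz function equal to $1$ on $[-2,2]$ and to $0$ outside
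$[-3,3]$. On configurations define $\tilde R=R\,\psi(\phi/\zeta)$. This function is odd,
and $|\tilde R|\le C\zeta^{1+c_1}$. Changing one opinion changes $\phi$ by at most
$2\kappa^kn^{\delta-1}\le\zeta$. So \eqref{window} gives
$N_1(\tilde R)\le C\zeta^{c_1}\kappa^kn^{\delta-1}$.

Let $\mathcal I=\{t:k\le t\le3\log n\}$. By Lemma~\ref{crude}(c) and \eqref{lip},
\begin{equation}\label{Rlip}
 N_1(Q^{t-k}\tilde R)\le\kappa^tn^{-1-3\delta}\qquad(t\in\mathcal I).
\end{equation}
Define $\Delta=\sum_{t\in\mathcal I}\kappa^{-t-1}Q^{t-k}\tilde R$. It is odd, and
$N_1(\Delta)=o(1/n)$.

\paragraph{Growth up to $\zeta$.}
Let $r_t=\E_z\tilde R(X_{t-k})$ and
$\bar\nu_t=-\sum_{i\in\mathcal I,\,i\ge t}\kappa^{t-i-1}r_i$. Then
\[
 \bar\nu_{t+1}=\kappa\bar\nu_t+r_t,\qquad \bar\nu_t=o(\zeta),\qquad
 W=\kappa^{-k}(\nu_k-\bar\nu_k).
\]
Condition on $X_{t-k}$ and apply Lemma~\ref{crude}(b) and Chebyshev's inequality. W.h.p.,
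for all $t\in\mathcal I$,
\begin{equation}\label{track}
 |\nu_t-\phi(X_{t-k})|\le n^{-0.4},\qquad
 |\nu_{t+1}-\kappa\nu_t-R(X_{t-k})|\le n^{-0.4}.
\end{equation}
On the event $|\phi(X_{t-k})|\le2\zeta$, the conditional mean of $\nu_{t+1}-\kappa\nu_t$
is $\tilde R(X_{t-k})$, and \eqref{window} bounds its conditional variance. By
\eqref{Rlip} and Lemma~\ref{crude}(b),
$\Var_z\tilde R(X_{t-k})\le C\kappa^{2t}n^{-1-6\delta}$. Hence
\[
 \E_z\big[(\nu_{t+1}-\kappa\nu_t-r_t)^2;\ |\phi(X_{t-k})|\le2\zeta\big]
 \le C\kappa^{2t}n^{-1-6\delta}.
\]
By Markov's inequality and \eqref{track}, w.h.p.\ every $t\in\mathcal I$ with
$|\nu_t|\le\zeta$ satisfies $|\nu_{t+1}-\kappa\nu_t-r_t|\le\kappa^tn^{-1/2-2\delta}$.
By \eqref{W}, w.h.p.\ $|W|\ge n^{-1/2-\delta}$.

Let $t_1$ be the first $t\ge k$ with $|\nu_t|>\zeta$. Summing the increments of
$\kappa^{-t}(\nu_t-\bar\nu_t)$ gives
\[ \nu_t=(1+o(1))\kappa^tW+o(\zeta)\qquad(t\in\mathcal I,\ t\le t_1). \]
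Since $\kappa^{2\log n}|W|\to\infty$, we conclude that $t_1\le2\log n$ and
$\nu_{t_1}=(1+o(1))\kappa^{t_1}W$.

\paragraph{Growth from $\zeta$ to $\eta'$.}
If $t\in\mathcal I$ and $|\nu_t|\ge\zeta$, then \eqref{close} and \eqref{track} give
$|\nu_{t+1}/(\kappa\nu_t)-1|\le C|\nu_t|^{c_1}$. Choose $\eta'$ so that
$C\eta'^{\,c_1}\le0.1$. From $t_1$ to $t^*$ the imbalance keeps its sign and grows by a
factor of at least $1.3$ per step. So the sum of the terms $|\nu_t|^{c_1}$ over these
steps is bounded, and $|\nu_t|=\Theta(\kappa^t|W|)$ throughout. It follows that
$t^*\le2\log n$ and $\kappa^{t^*}|W|=\Theta(1)$. \qed

\section{Phase III of the analysis: $|\nu_t|>\eta'$}

This phase follows~\cite{CER,CERRS,SS}. We include the short proof for completeness.

\begin{lemma}\label{end}
Let $\lambda\le1/60$, $\nu_0\ge4\lambda^2$ and $\nu_0\sqrt n\to\infty$. From any
placement, w.h.p.\ $\tau=O(1+\log(1/\nu_0))$, $\nu_\tau>0$, opinion $A$ wins, and
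$T-\tau=O(\log\log n+\log n/\log(1/\lambda))$. For each fixed $\beta>0$, w.h.p.\
$|B|\le\beta n$ from time $\tau+O(1)$ onwards.
\end{lemma}

\begin{proof}
While $4\lambda^2\le\nu_t\le1/2$, Lemma~\ref{drift} and Hoeffding's inequality give
$\nu_{t+1}\ge\frac98\nu_t$, except with probability $e^{-\nu_t^2n/512}$. These
probabilities sum to $o(1)$.

Let $\beta_t=|B|/n$ at time $t$, and let $q=P\one_B$. A vertex $v$ next holds $B$ with
probability $q_v^2+2q_v(1-q_v)\one_B(v)$. Therefore
\begin{equation}\label{beta}
 \max\{\beta_t^2,\beta_t/d\}\le\|q\|^2\le\E[\beta_{t+1}\mid X_t]
 \le\|q\|^2+2\av{q\one_B}\le3(\beta_t+\lambda)\beta_t .
\end{equation}
W.h.p.\ $\beta_{t+1}$ is within $n^{-0.4}$ of its conditional mean for $n$ steps. Starting
from $\beta_\tau\le1/4$, it then falls below any fixed constant in $O(1)$ steps, and below
$\ell=\max\{\lambda,n^{-1/3}\}$ in $O(\log\log n)$ steps, and stays below these levels.
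While $\beta_t\le\ell$, its mean is multiplied by at most $6\ell$ in each step. Markov's
inequality completes the proof.
\end{proof}

\section{Combining the phases}

We fix $\lambda_0\le\eta$ small enough for Lemma~\ref{amp}, with $4\lambda_0^2\le\eta'$.

\subsection{Expanders: proofs of Theorems~\ref{T2} and~\ref{T3}}

Suppose that $z$ is balanced at time $k$. Then w.h.p.\ $|\nu_t|\le2\eta$ for all $t\le k$.
By Lemmas~\ref{amp} and~\ref{end}, w.h.p.\ the sign of $W$ gives both the sign of
$\nu_\tau$ and the winner, and $\tau=\log_\kappa(1/|W|)+O(1)$. By \eqref{W},
\begin{equation}\label{tau}
 \tau=\log_\kappa\frac1{|\E_zW|+n^{-1/2}}+O_P(1).
\end{equation}
Otherwise, let $t_0\le k$ be the first time with $|\mu_{t_0}(z)|>\eta$. By
Lemmas~\ref{crude}(b) and~\ref{end}, w.h.p.\ $\tau=t_0+O(1)$, and the sign of $\mu_k(z)$
gives the sign of $\nu_\tau$ and the winner. With Lemma~\ref{end}, these two cases prove
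Theorem~\ref{T3}.

\paragraph{The time for a random placement.}
First take $z=q\one$ with $q\ge0$. If $z$ is balanced at time $t\le k$, then
$\mu_t(z)=\int_0^q\chi_t(q'\one)\,dq'=\Theta(\kappa^tq)$. In the first case above,
$\Delta(z)=o(q)$, so $\E_zW=\Theta(q)$. In the second case, either $t_0=0$ and $q>\eta$,
or $\eta/3\le\mu_{t_0-1}(z)\le\eta$ by Lemma~\ref{drift}. Either way
$\kappa^{t_0}q=\Theta(1)$. By symmetry, for all $q\in[-1,1]$,
\[ \tau=\log_\kappa(1/(|q|+n^{-1/2}))+O_P(1). \]
Moreover $\nu_\tau>0$ w.h.p.\ if $q\sqrt n\to\infty$.

Now let $x$ be a uniformly random placement with imbalance $\nu_0$. We may assume
$\nu_0\le1/2$, as otherwise $\tau=0$. For a large constant $a$, couple $x$ with
configurations $x^\pm$ drawn from the starts $(\nu_0\pm a/\sqrt n)\one$, so that
$x^-\le x\le x^+$ with probability at least $1-2/a^2$. Using the same samples preserves
this order. Then $\tau\ge\min\{\tau^-,\tau^+\}$, which gives the required lower bound. If
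$\nu_0\sqrt n\to\infty$, the upper bound follows from $\tau\le\tau^-$. If
$\nu_0=O(n^{-1/2})$, it follows from Theorem~\ref{T3}.

\paragraph{The winner.}
Take $z=0$ and put $Y_t=M_t/(\chi_t(0)\sqrt n)$. As $\Delta(0)=0$, w.h.p.\ the sign of
$Y_k$ gives the winner. We have
$\E_0M_0M_k=\sum_u\partial_uQ^kM(0)=n\chi_k(0)$, so $Y_0$ and $Y_k-Y_0$ are uncorrelated.
Define
\[ \sigma^2=\Var_0(Y_k-Y_0)=\Var_0Y_k-1. \]
By Lemma~\ref{clt}, $\sigma=\Theta(1)$, and we may assume that $\sigma$ converges. The
same lemma, applied to linear combinations, shows that $(Y_0,(Y_k-Y_0)/\sigma)$ converges
to a pair of independent standard normal variables.

Given $Y_0=a$, the initial configuration is a uniformly random placement with imbalance
$a/\sqrt n$. Let $w_n(a)$ be the probability that $A$ wins from it. For every interval
$I$ we have shown that
\[ \E_0[w_n(Y_0);\,Y_0\in I]=\int_I\Phi(a/\sigma)\,d\Phi(a)+o(1). \]
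The function $w_n$ is increasing, by monotone coupling, and $\Phi$ is a continuous
distribution function. So $w_n(a)=\Phi(a/\sigma)+o(1)$ uniformly in $a$.

Finally, for $t<k$,
\begin{equation}\label{Yinc}
 Y_{t+1}-Y_t=\frac{M_{t+1}-QM(X_t)}{\chi_{t+1}(0)\sqrt n}
 +\frac{(QM-\kappa_t(0)M)(X_t)}{\chi_{t+1}(0)\sqrt n}.
\end{equation}
Use Lemma~\ref{main} with any admissible $\e$. The first terms are martingale differences.
Their numerators have variance $n\E_0\av{1-F(X_t)^2}=(3/4+O(\e))n$. The second terms have
$L^2$ norm $O(\e/\chi_{t+1}(0))$, and $(3/2-\e)^t\le\chi_t(0)\le(3/2+\e)^t$. If
$\lambda\to0$ we can take $\e$ arbitrarily small. Then $\kappa\to3/2$ and
$\sigma^2\to\frac34\sum_{t\ge1}(4/9)^t=3/5$. This proves Theorem~\ref{T2}. \qed

\subsection{Random regular graphs: proof of Theorem~\ref{T1}}

A random $d$-regular graph has $\lambda\le C/\sqrt d$ w.h.p.\ for
$3\le d\le n/2$~\cite{Fri,CGJ,TY}, and for larger $d$ by taking complements. Choose $d_0$
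so that this gives $\lambda\le\lambda_0$. After a random relabelling of the vertices, a
placement independent of $G$ is uniformly random. So Theorem~\ref{T2} applies.

\paragraph{The constants for fixed $d$.}
Let $j=\lceil(\log\log n)^2\rceil$. By the usual first moment count in the configuration
model, w.h.p.\ the ball of radius $3j$ is a tree for all but $n^{o(1)}$ centres. For
$i\le j+1$, both $\chi_i(0)$ and $\Var_0M_i/n$ are averages over the vertices of
quantities of size $n^{o(1)}$ determined by these balls. So they equal their values on the
tree up to $O(n^{-1/2})$. Lemma~\ref{rate} and \eqref{Yinc} give
\[
 |\kappa_i(0)-\kappa|\le C\,0.6^{c_1i},\qquad |\Var_0Y_i-(1+\sigma^2)|\le C\,1.4^{-i}.
\]
Compare two fixed values of $i$ and let $n\to\infty$. This shows that both sequences in
\eqref{tree} converge exponentially fast. Taking $i=j$ then gives $\sigma=\sigma_d+o(1)$
and $\kappa=\kappa_d+o(1/\log n)$. Hence we may replace $\sigma$ and $\kappa$ by
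$\sigma_d$ and $\kappa_d$ in Theorems~\ref{T2} and~\ref{T3}.

\paragraph{The time after $\tau$.}
As $\nu_0\le1/2$, the lower bound in \eqref{beta} shows that w.h.p.\ the minority has
density at least $1/32$ at time $\tau$. By the Chernoff bound, w.h.p.\ this density then
satisfies $\beta_{t+1}\ge(1-o(1))\max\{\beta_t^2,\beta_t/d\}$ as long as the maximum is at
least $(\log n)^2/n$. So $T-\tau=\Omega(\log\log n)$ and $T-\tau\ge(1-o(1))\log_dn-1$.
Lemma~\ref{end} gives an upper bound of the same order.

For fixed $d$, w.h.p.\ $\lambda^2\le4/d$~\cite{Fri}. There is also a constant
$\beta(d)>0$ such that w.h.p.\ every set $S$ of at most $\beta(d)n$ vertices spans at most
$2|S|$ edges~\cite[Theorem 4.16]{HLW}. Once $\beta_t\le\min\{\beta(d),1/d\}$, \eqref{beta}
gives $\E[\beta_{t+1}\mid X_t]\le(\beta_t+\lambda^2+8/d)\beta_t\le13\beta_t/d$. Thus
$T-\tau\le\log n/\log(d/13)+O_P(1)$. \qed

\subsection{Adversarial placements: proofs of Theorem~\ref{T4} and Corollary~\ref{cor}}

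We first find a configuration whose lead is reversed in one step. We use a standard
decoupling argument. Related lower bounds for polynomials in which each variable occurs
in few terms are proved in~\cite{Barak}.

By \eqref{F}, $Q\nu(z)=(\frac32-\frac1{2d})\av z-\frac12\cC(z,z,z)$, where
\[ \cC(z,z',z'')=\frac1n\sum_{u,a,b}q_{uab}\,z_uz'_az''_b \]
is a symmetric trilinear form. Its coefficients are non-negative,
$\sum_{a,b}q_{uab}\le1$, and $q_{uab}\ge1/(3d^2)$ when $a,b$ are distinct neighbours
of $u$. Let $\xi,\xi'$ be independent uniformly random sign vectors, and put
$g_u=\sum_{a,b}q_{uab}\xi_a\xi'_b$. Then $\E g_u^2\ge1/(16d^2)$ and
$\E g_u^4\le9(\E g_u^2)^2$, so $\E|g_u|\ge1/(12d)$ by H\"older's inequality. Each of
$\av g$, $\av\xi$ and $\av{\xi'}$ has second moment at most $1/n$. Hence
\[
 \E\,\cC((\operatorname{sign}g)^\perp,\xi^\perp,\xi'^\perp)\ge\frac1{12d}-O(n^{-1/2})
 \ge\frac1{13d}.
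\]
Fix three such vectors $z_1,z_2,z_3$ attaining this bound. They have mean zero and entries
in $[-2,2]$. By polarisation, $48\,\cC(z_1,z_2,z_3)$ is a signed sum of the values
$\cC(z,z,z)$ at the eight vectors $z=\pm z_1\pm z_2\pm z_3$. After scaling, we get
$z\in[-\frac12,\frac12]^V$ with $\av z=0$ and $\cC(z,z,z)\ge32a$, where $a=c/d$ for a
small absolute constant $c$.

The point $z+4a\one$ has mean $4a$, and
$Q\nu(z+4a\one)\le6a-\frac12(32a-12a)=-4a$. Since $a\sqrt n\to\infty$, rounding it at
random gives a configuration $x$ with $\nu(x)\ge3a$ and $Q\nu(x)\le-3a$. From $x$, w.h.p.\
$\nu_1\le-2a$.

Let $w(x)$ be the probability that $A$ wins from $x$. Then $w(x)=\E_xw(X_1)$ and
$w(-x)\le1-w(x)$. So either $w(x)\le1/2$, or some $x_1$ with $\nu(x_1)\le-2a$ has
$w(x_1)\ge1/2-o(1)$. In the latter case replace $x$ by $-x_1$. We now have $\nu(x)\ge2a$
and $w(x)\le1/2+o(1)$. In particular $\mu_k(x)\le\eta$.

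Consider the start $z'=x-\frac a4(\one+x)$. We claim that $B$ wins from it w.h.p. This is
clear if $\mu_k(z')<-\eta$. Otherwise the whole segment from $x$ to $z'$ is balanced at
time $k$. On it, by Lemmas~\ref{main}(b) and~\ref{rate}, the derivative of $\mu_k$ in the
direction $\one+x$ is
\[ \av{(1+x)\alpha_0^M}\ge p_0^M-\|(\alpha_0^M)^\perp\|\ge c\kappa^k. \]
As $N_1(\Delta)=o(1/n)$, we get $\E_{z'}W\le\E_xW-\Omega(a)$. By \eqref{W} and
$w(x)\le1/2+o(1)$, we have $\E_xW\le O(n^{-1/2})$. So $W<0$ w.h.p.\ from $z'$, as claimed.
A sample from $\pi_{z'}$ has imbalance at least $a$ w.h.p., so some sample is a placement
as required by Theorem~\ref{T4}. \qed

\medskip
The first half of Corollary~\ref{cor} is Lemma~\ref{end} with $\lambda^2=O(1/d)$. The
proof of that lemma uses only one-step bounds valid for every configuration, so it allows
rearrangement. For the second half, use Theorem~\ref{T2} if $\nu_0=O(n^{-1/2})$. If
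$\nu_0\sqrt n\to\infty$ and $\nu_0\le c_0/d$, then $d=o(\sqrt n)$, and the claim follows
from Theorem~\ref{T4} and monotonicity.

\begin{thebibliography}{99}

\bibitem{Barak} B.~Barak, A.~Moitra, R.~O'Donnell, P.~Raghavendra, O.~Regev, D.~Steurer,
L.~Trevisan, A.~Vijayaraghavan, D.~Witmer, J.~Wright. Beating the random assignment on
constraint satisfaction problems of bounded degree. In \emph{APPROX/RANDOM 2015}.

\bibitem{BP} J.~Becker and K.~Panagiotou. Limit laws for consensus protocols on the
complete graph. arXiv:2605.19131 (2026).

\bibitem{Cha} S.~Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e
inequalities. \emph{Probab. Theory Related Fields} 143 (2009).

\bibitem{CGJ} N.~Cook, L.~Goldstein, T.~Johnson. Size biased couplings and the spectral
gap for random regular graphs. \emph{Ann. Probab.} 46 (2018).

\bibitem{CER} C.~Cooper, R.~Els\"asser, T.~Radzik. The power of two choices in
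distributed voting. In \emph{ICALP 2014}. arXiv:1404.7479.

\bibitem{CERRS} C.~Cooper, R.~Els\"asser, T.~Radzik, N.~Rivera, T.~Shiraga. Fast
consensus for voting on general expander graphs. In \emph{DISC 2015}.

\bibitem{DGMSS} B.~Doerr, L.~A.~Goldberg, L.~Minder, T.~Sauerwald, C.~Scheideler.
Stabilizing consensus with the power of two choices. In \emph{SPAA 2011}.

\bibitem{Fri} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related
problems. \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{GSS} R.~Gheissari, A.~Sly, Y.~Sohn. Rapid phase ordering for Ising and Potts
dynamics on random regular graphs. arXiv:2505.15783 (2025).

\bibitem{HH} P.~Hall and C.~C.~Heyde. \emph{Martingale Limit Theory and Its
Application.} Academic Press (1980).

\bibitem{HP} Y.~Hassin and D.~Peleg. Distributed probabilistic polling and applications
to proportionate agreement. \emph{Information and Computation} 171 (2001).

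\bibitem{HLW} S.~Hoory, N.~Linial, A.~Wigderson. Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006).

\bibitem{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of
Dynamical Systems.} Cambridge University Press (1995).

\bibitem{LS} Z.~Li and A.~Sly. Improved rapid phase ordering for Ising and Potts dynamics
on random regular graphs. arXiv:2610.27673 (2026).

\bibitem{SS} N.~Shimizu and T.~Shiraga. Quasi-majority functional voting on expander
graphs. In \emph{ICALP 2020}. arXiv:2002.07411.

\bibitem{TY} K.~Tikhomirov and P.~Youssef. The spectral gap of dense random regular
graphs. \emph{Ann. Probab.} 47 (2019).

\end{thebibliography}
\end{document}
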